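\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ba}{\mathrm{B}}
\newcommand{\De}{\mathsf{D}}
\newcommand{\Dco}{\mathsf{D}^{\mathsf{co}}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\coCH}{\mathrm{co}\mathcal{CH}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\op}{^{\mathsf{op}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

\title{A short proof of Koszul duality for Calabi-Yau structures}
\author{Claude}
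\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Holstein and Rivera that
smooth (proper) Calabi-Yau structures on a dg category correspond to proper (smooth)
Calabi-Yau structures on its Koszul dual coalgebra. The proof works over a principal
ideal domain, allows curvature and unbounded gradings, and includes the cyclic and
negative cyclic lifts. It rests on one identity for the universal derivation of the
cobar construction, a reduction to comodules with trivial coaction, and the Yoneda lemma.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The cobar and bar constructions
\[
\Omega\colon \{\text{pointed curved coalgebras}\}\rightleftarrows\{\text{dg categories}\}\colon \Ba
\]
of \cite{HL1} extend to many objects the classical duality between conilpotent dg
coalgebras and augmented dg algebras. Holstein and Rivera \cite{HR} showed that they
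exchange the two kinds of Calabi-Yau structure. The purpose of this article is to give
a simpler proof of their result, in its full generality.

A smooth Calabi-Yau structure on a dg category $D$ is a negative cyclic cycle that
identifies the bimodule dual $D^!$ with a shift of $D$. A proper Calabi-Yau structure is
a functional on cyclic chains that identifies $D$ with a shift of its linear dual. On a
coalgebra $C$ one uses bicomodules and the coHochschild complex instead, and the
adjectives change places: cycles give proper structures and functionals give smooth ones.
We count all these structures up to homology.

\begin{theorem}[Holstein--Rivera]\label{thm:intro}
Let $k$ be a principal ideal domain, $C$ a $k$-free pointed curved coalgebra and $D$ a
$k$-free dg category. Suppose that $D=\Omega C$ or that $C=\Ba D$.
\begin{enumerate}
\item $C$ is proper if and only if $D$ is smooth. In this case (weak) proper
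$n$-Calabi-Yau structures on $C$ are in bijection with (weak) smooth $n$-Calabi-Yau
structures on $D$.
\item $C$ is weakly smooth if and only if $D$ is locally proper. In this case (weak)
smooth $n$-Calabi-Yau structures on $C$ are in bijection with (weak) proper
$n$-Calabi-Yau structures on $D$.
\end{enumerate}
\end{theorem}

The two parts are Theorems \ref{thm:main} and \ref{thm:dual} below. They contain
\cite[Theorems 3.26 and 3.34, Corollary 3.27]{HR}, and the augmented one-object case
over a field is \cite[Theorem 1.1]{HR}.

The proof in \cite{HR} draws on three outside theorems: categorical Koszul duality
\cite{HL1}, the equivalence $\Omega(C^e)\simeq(\Omega C)^e$ \cite{HL2}, and the comparison
of the coHochschild and Hochschild mixed complexes \cite{RT}. It then constructs a dg
enhancement of the coderived category and matches the duality maps through two diagrams
of derived hom complexes. We invoke none of these theorems and need no enhancement or
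model structure. Three observations take their place.

First, let $A=\Omega C$ and let $P$ be the twisted tensor product $A\otimes C\otimes A$.
The derivation $\delta\colon A\to P$ that sends each generator of $A$ back to the element
of $C$ it came from satisfies
\[
\partial\delta(a)+\delta(da)=ae-ea,
\]
where $e$ denotes the coaugmentation of $C$. This identity contracts $P$ onto $A$ from
either side, and it gives a map from the bar resolution to $P$ that respects Connes'
operator.

Second, the functors of a bicomodule that we have to compare are exact, so they may be
compared on bicomodules with trivial coaction. There each comparison map is one of the
homotopy equivalences just obtained, tensored with a complex. In particular, once
coefficients are allowed, the comparison of mixed complexes follows by two-out-of-three.

Third, a cycle or functional is non-degenerate exactly when it is a universal element in
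the sense of the Yoneda lemma. This condition does not mention any dual object. Hence no
duality maps have to be matched, and one argument gives both parts of the theorem.

\subsection{Related work}
The theorem, the definitions for coalgebras, and the plan of transporting the structures
along Koszul duality for bimodules are due to Holstein and Rivera \cite{HR}. For Koszul
duality of modules see \cite{Po,HL1}, and for bimodules see \cite{GHLR}. Booth, Chuang and
Lazarev \cite{BCL} remove the finiteness hypotheses in the one-object case over a field,
without cyclic lifts. Other versions of the correspondence appear in
\cite[Proposition 4.4.1]{KL} for pseudocompact algebras and in \cite[Section 7]{Fu}.

Our tools are classical, and our contribution is the shorter route through them. The
resolution $P$ and the small mixed complex of a free algebra go back to \cite{Vi,JM,CQ}.
For non-negatively graded coalgebras with many objects, Rivera \cite{Ri} and Rivera and
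Tolosa \cite{RT} compare $P$ with the bar resolution, and our map $\pi$ is a version of
their projection. The description of non-degeneracy by universal elements is Van den
Bergh duality \cite{VdB} in its cap product form \cite{La}. It is close to the treatment
by adjoint functors in \cite{BD}.

\subsection{Outline}
Section \ref{sec:background} fixes conventions and restates non-degeneracy. In Section
\ref{sec:derivation} we prove the identity above. We apply it to bicomodules in Section
\ref{sec:comodules} and to coHochschild complexes in Section \ref{sec:cohh}. The two parts
of the theorem follow in Sections \ref{sec:proper} and \ref{sec:smooth}.

\section{Background}\label{sec:background}

\subsection{Definitions and notation}
Let $k$ be a principal ideal domain. Differentials have degree $-1$, the suspension
$\Sigma$ raises degrees by one, and the Koszul sign rule is in force. Submodules of free
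$k$-modules are free, so a $k$-free complex is a direct sum of two-term $k$-free
complexes. Hence maps out of it in $\De(k)$ are homotopy classes of chain maps, and a
quasi-isomorphism between $k$-free complexes is a homotopy equivalence.

Fix a set $S$ of objects. A \emph{quiver} $X$ is a family of graded $k$-modules $X(x,y)$
for $x,y\in S$. Undecorated tensor products are
\[
(X\otimes Y)(x,z)=\bigoplus_{y\in S}X(x,y)\otimes_kY(y,z),
\]
with unit $k[S]$. These are the cotensor products over $k[S]$ of \cite{HR}.

A dg category $D$ is a monoid in dg quivers. Ours are $k$-free and, as the bar
construction requires, have non-zero identities. An identity $1_x$ is then not divisible
by any prime, since otherwise the non-zero free module $D(x,x)$ would be divisible by it.
So $k[S]$ is a graded direct summand of $D$, and $\overline D=D/k[S]$ is $k$-free. We write
$\De(D^e)$ for the derived category of $D$-bimodules. From \cite{Ke} we use the basic
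facts that semi-free resolutions exist and compute derived functors, that compact modules
are the same as perfect ones, and that restriction along a quasi-isomorphism is an
equivalence of derived categories.

A mixed complex $(Y,\partial,B)$ has a negative cyclic complex $Y[[u]]$ and a cyclic
complex $Y[u^{-1}]=Y((u))/uY[[u]]$, with $|u|=-2$ and differential $\partial+uB$. There
are natural maps
\[
Y[[u]]\to Y\to Y[u^{-1}].
\]
Both constructions preserve quasi-isomorphisms, as one sees by filtering by powers of $u$.

\subsection{Curved coalgebras}
A \emph{pointed curved coalgebra} is a $k$-free quiver $C=k[S]\oplus\overline C$ with the
following structure.
\begin{enumerate}
\item A coassociative coproduct $\Delta\colon C\to C\otimes C$, whose counit is the
projection $\epsilon\colon C\to k[S]$, such that the basis elements $e_x$ of $k[S]$ are
grouplike.
\item A coderivation $d$ of degree $-1$ with $de_x=0$ and $\epsilon d=0$.
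\item A map $h\colon C\to k[S]$ of degree $-2$ with $hd=0$ and
$d^2=(1\otimes h-h\otimes1)\Delta$.
\end{enumerate}
Being pointed means that every element of $\overline C$ is killed by an iterate of the
reduced coproduct. Equivalently, $S$ spans the coradical over the fraction field of $k$.
We write $e$ for whichever $e_x$ fits in a formula.

A \emph{bicomodule} is a quiver $M$, not necessarily $k$-free, with commuting coactions
$\lambda\colon M\to C\otimes M$ and $\rho\colon M\to M\otimes C$ and a compatible map $d$
of degree $-1$ such that $d^2=(1\otimes h)\rho-(h\otimes1)\lambda$. This is the same as a
left comodule over $C^e=C\otimes_kC\op$, a pointed curved coalgebra with objects
$S\times S$ and curvature $h\otimes\epsilon-\epsilon\otimes h$.

\subsection{Koszul duality of coalgebras and categories}
The cobar construction $\Omega C$ is the free category on $\Sigma^{-1}\overline C$. Let
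$\tau\colon C\to\Omega C$ be the map of degree $-1$ that kills $k[S]$ and sends
$\overline C$ to the generators. With $\mu$ denoting composition, the differential is
determined by
\begin{equation}\label{eq:mc}
d\tau+\tau d=\mu(\tau\otimes\tau)\Delta+h.
\end{equation}
\emph{Throughout, $A$ denotes $\Omega C$.}

Tensor products of $A$-modules with $C$-comodules are always twisted. That is, we add
$(\tau\otimes1)\lambda$ to the differential wherever a comodule has a module on its left,
and $-(1\otimes\tau)\rho$ wherever it has a module on its right, letting the value of
$\tau$ act on that module. This defines functors
\[
FM=A\otimes M\otimes A,\qquad GN=C\otimes N\otimes C
\]
between $C$-bicomodules and $A$-bimodules. For example, the differential of $FM$ is given
on $m\in M$ by
\begin{equation}\label{eq:twist}
\partial m=dm+(\tau\otimes1)\lambda m-(1\otimes\tau)\rho m.
\end{equation}

Given a dg category $D$, choose a graded splitting $D=k[S]\oplus\overline D$. The bar
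construction $\Ba D$ is the tensor coalgebra on $\Sigma\overline D$, with the unique $d$
and $h$ for which the projection $\Ba D\to\overline D\subset D$ satisfies \eqref{eq:mc}.
The projection therefore extends to a dg functor $\Omega\Ba D\to D$.

A \emph{Koszul pair} $(C,D)$ is a pointed curved coalgebra and a dg category together with
a dg functor $g\colon\Omega C\to D$ that is the identity on objects and a
quasi-isomorphism. Clearly $(C,\Omega C)$ is one. The other example is standard
\cite{Po,HL1}, and we recall the argument.

\begin{lemma}\label{lem:bar}
$(\Ba D,D)$ is a Koszul pair.
\end{lemma}
\begin{proof}
Filter $\Omega\Ba D$ by the number $p$ of letters from $\overline D$. The subcomplex
$p\le1$ maps isomorphically to $D$. For $p\ge2$, the $p$th subquotient consists of words
of length $p$ in which each of the $p-1$ gaps is cut or uncut. Its differential is that of
$\overline D$ plus the signed sum of all ways of making one more cut. Up to shift it is
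thus $(\Sigma\overline D)^{\otimes p}\otimes_k(k\xrightarrow{1}k)^{\otimes_k(p-1)}$, which
is contractible.
\end{proof}

\subsection{Calabi-Yau structures on categories}\label{sec:cy}
For a $D$-bimodule $N$, let $N_\natural=D\otimes_{D^e}N$ be the quotient of
$\bigoplus_xN(x,x)$ by graded commutators. Let
$R_D=\bigoplus_{p\ge0}D\otimes(\Sigma\overline D)^{\otimes p}\otimes D$ be the normalized
bar resolution of $D$. Its differential lowers the length $p$ by at most one, and
\begin{equation}\label{eq:bar}
\begin{aligned}
\partial[a]&=a[\,]-[\,]a-[da],\\
\partial[a|b]&=a[b]-(-1)^{|a|}[ab]+(-1)^{|a|}[a]b+(\text{terms of length }2).
\end{aligned}
\end{equation}
The Hochschild complex $\CH(D,N)=(R_D\otimes_DN)_\natural$ computes $D\otimes^L_{D^e}N$.
The complex $\CH(D)=\CH(D,D)=(R_D)_\natural$ is mixed. Of Connes' operator $B$ we need
only that it is natural in $D$, raises length by one, and sends $a[\,]$ to $[a]$.

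The category $D$ is \emph{smooth} if it is compact in $\De(D^e)$. Then
$\CH(D,N)\simeq\RHom_{D^e}(D^!,N)$ for $D^!=\RHom_{D^e}(D,D^e)$, so $\Sigma^nD^!$
corepresents $H_n\CH(D,-)$.

It is \emph{locally proper} if every $D(x,y)$ is perfect over $k$. For any $D$, the
tensor-hom adjunction shows that $\CH(D,-)\colon\De(D^e)\to\De(k)$ has the right adjoint
$V\mapsto\uHom_k(D,V)$, the bimodule of hom complexes $\uHom_k(D(y,x),V)$. We put
$D^*=\uHom_k(D,k)$.

\begin{definition}
A \emph{weak smooth $n$-Calabi-Yau structure} on a smooth $D$ is an $n$-cycle of $\CH(D)$
for which the corresponding map $\Sigma^nD^!\to D$ is invertible. A \emph{smooth
$n$-Calabi-Yau structure} is an $n$-cycle of $\CH(D)[[u]]$ that lifts a weak one.

A \emph{weak proper $n$-Calabi-Yau structure} on a locally proper $D$ is a chain map
$\CH(D)\to\Sigma^{-n}k$ whose adjoint $D\to\Sigma^{-n}D^*$ is invertible. A \emph{proper
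$n$-Calabi-Yau structure} is a chain map $\CH(D)[u^{-1}]\to\Sigma^{-n}k$ that extends a
weak one.
\end{definition}

We now remove the duals from these conditions. Let $\cH\colon\mathcal T\to\De(k)$ be any
functor and $X$ an object of $\mathcal T$. Call a class $\alpha\in H_n\cH(X)$,
respectively a functional $\eta\colon\cH(X)\to\Sigma^{-n}k$, \emph{universal} if the map
\begin{equation}\label{eq:universal}
\begin{aligned}
\Hom_{\mathcal T}(X,M)&\to H_n\cH(M),& f&\mapsto\cH(f)_*\alpha,\\
\text{respectively}\quad
\Hom_{\mathcal T}(M,X)&\to\Hom_{\De(k)}(\cH(M),\Sigma^{-n}k),& f&\mapsto\eta\circ\cH(f),
\end{aligned}
\end{equation}
is bijective for all $M$.

\begin{lemma}\label{lem:yoneda}
If $Z$ corepresents $H_n\cH$, then $\alpha$ is universal if and only if the corresponding
map $Z\to X$ is invertible. If $Z$ represents $\Hom_{\De(k)}(\cH(-),\Sigma^{-n}k)$, then
$\eta$ is universal if and only if the corresponding map $X\to Z$ is invertible.
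\end{lemma}
\begin{proof}
In both cases \eqref{eq:universal} is composition with the map in question, so this is the
Yoneda lemma.
\end{proof}

In particular, invertibility does not depend on how the functor is (co)represented.

\section{Coalgebras and Calabi-Yau structures}

\subsection{The universal derivation}\label{sec:derivation}
Let $P=FC=A\otimes C\otimes A$. The counit of $C$ induces a map of dg bimodules
$\epsilon\colon P\to A$. Since $A$ is free as a graded category, there is a unique map
$\delta\colon A\to P$ of degree $1$ with
\[
\delta(ab)=\delta(a)\,b+(-1)^{|a|}a\,\delta(b),\qquad
\delta(\tau c)=c\quad\text{for }c\in\overline C.
\]
It kills the identities.

\begin{lemma}\label{lem:identity}
For all $a\in A$ we have $\partial\delta(a)+\delta(da)=ae-ea$.
\end{lemma}
\begin{proof}
Both sides are derivations $A\to P$ of degree zero, so we may take $a=\tau c$ with
$c\in\overline C$. Write $c'\otimes c''$ for the reduced coproduct of $c$, omitting the
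sum. By \eqref{eq:twist} and \eqref{eq:mc},
\begin{align*}
\partial c&=\phantom{-}dc+\tau c'\cdot c''-(-1)^{|c'|}c'\cdot\tau c''
+\tau c\cdot e-e\cdot\tau c,\\
\delta(d\tau c)&=-dc-\tau c'\cdot c''+(-1)^{|c'|}c'\cdot\tau c''.
\end{align*}
Now add the two lines.
\end{proof}

\begin{lemma}\label{lem:contraction}
The map $\iota(a)=ae$ is homotopy inverse to $\epsilon\colon P\to A$ as a map of left
$A$-modules. The map $\iota'(a)=ea$ is homotopy inverse to it as a map of right
$A$-modules.
\end{lemma}
\begin{proof}
Clearly $\epsilon\iota=\epsilon\iota'=1$. Define a left $A$-linear map $s\colon P\to P$ of
degree $1$ by $s(ea)=-\delta a$ and $s(ca)=0$ for $c\in\overline C$. Lemma
\ref{lem:identity} and the formula for $\partial c$ give
\begin{align*}
(\partial s+s\partial)(ea)&=-\partial\delta a-\delta da=ea-ae,\\
(\partial s+s\partial)(ca)&=s(\tau c\cdot ea-e\cdot\tau c\,a)
=-(-1)^{|\tau c|}\tau c\cdot\delta a+\delta(\tau c\,a)=ca.
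\end{align*}
So $\partial s+s\partial=1-\iota\epsilon$. In the same way, the right $A$-linear map with
$s'(ae)=\delta a$ and $s'(ac)=0$ satisfies $\partial s'+s'\partial=1-\iota'\epsilon$.
\end{proof}

\begin{lemma}\label{lem:pi}
Let $\pi\colon R_A\to P$ be the bimodule map with $\pi[\,]=e$ and $\pi[a]=\delta a$ that
vanishes in length at least $2$. Then $\pi$ is a chain map and a homotopy equivalence
over $k$.
\end{lemma}
\begin{proof}
By \eqref{eq:bar}, the equation $\partial\pi=\pi\partial$ is Lemma \ref{lem:identity} in
length $1$ and the Leibniz rule for $\delta$ in length $2$. On generators of any other
length both sides vanish. As $\epsilon\pi$ is the augmentation $R_A\to A$, Lemma
\ref{lem:contraction} shows that $\pi$ is a quasi-isomorphism. Its source and target are
$k$-free.
\end{proof}

\subsection{Comodules}\label{sec:comodules}
A map $f$ of bicomodules is a \emph{weak equivalence} if $Ff$ is a quasi-isomorphism.
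Inverting these maps gives the \emph{coderived category} $\Dco(C^e)$.

Applying a coaction and inserting an identity of $A$ defines natural bicomodule maps
\[
j\colon M\to C\otimes A\otimes M,\qquad j'\colon M\to M\otimes A\otimes C.
\]
They commute with the differentials because the two twisting terms cancel by
coassociativity. Applying one after the other gives $j'j\colon M\to GFM$.

\begin{proposition}\label{prop:equivalence}
The functors $F$ and $G$ induce inverse equivalences $\Dco(C^e)\simeq\De(A^e)$.
\end{proposition}
\begin{proof}
We have $FGN=P\otimes_AN\otimes_AP$, and $\epsilon\otimes1\otimes\epsilon\colon FGN\to N$
is a quasi-isomorphism by Lemma \ref{lem:contraction}. In particular $G$ takes
quasi-isomorphisms to weak equivalences. For $N=FM$ this map is left inverse to $F(j'j)$,
so $j'j$ is a weak equivalence.
\end{proof}

Call a bicomodule \emph{elementary} if it is concentrated at one pair $(x,y)$ and its
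reduced coactions $M\to\overline C\otimes M$ and $M\to M\otimes\overline C$ vanish. It is
then just a complex of $k$-modules.

\begin{lemma}\label{lem:elementary}
Let $T$ and $T'$ be exact functors from bicomodules to complexes that preserve directed
unions. If a natural map $TM\to T'M$ is a quasi-isomorphism for elementary $M$, then it is
one for all $M$.
\end{lemma}
\begin{proof}
Let $M^{(p)}\subset M$ be the common kernel of all $p$-fold composites of reduced
coactions, so that $M^{(0)}=0$. These submodules are stable under $d$, and they exhaust $M$
because $C$ is pointed. Since $C$ is $k$-free, the reduced coactions send $M^{(p+1)}$ into
$\overline C\otimes M^{(p)}$ and $M^{(p)}\otimes\overline C$. So each $M^{(p)}$ is a
sub-bicomodule, and $M^{(p+1)}/M^{(p)}$ is a direct sum of elementary bicomodules. Apply
the five lemma inductively and pass to the union.
\end{proof}

We only apply this to twisted tensor products of $M$ with $k$-free quivers, which are exact
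and preserve directed unions.

Our weak equivalences are the ones described in the introduction of \cite{HR}. The formal
definition \cite[Definition 3.2]{HR} uses instead the functor $LM=\Omega(C^e)\otimes M$ on
left $C^e$-comodules. The next lemma serves only to reconcile the two.

\begin{lemma}\label{lem:agree}
For a map $f$ of bicomodules, $Lf$ is a quasi-isomorphism if and only if $Ff$ is.
\end{lemma}
\begin{proof}
Put $E=C^e$. An $A$-bimodule $N$ is a left $\Omega E$-module through the solution
$\tau\otimes\epsilon-\epsilon\otimes\tau\colon E\to A^e$ of \eqref{eq:mc}, and $GN$ is the
twisted tensor product $E\otimes N$. Lemma \ref{lem:contraction} for $E$ gives a natural
quasi-isomorphism
\[
LGN=(\Omega E\otimes E\otimes\Omega E)\otimes_{\Omega E}N\to N.
\]
Taking $N=FM$, it remains to show that $Lj$ and $Lj'$ are quasi-isomorphisms for every
bicomodule, for then $LM\to LGFM\to FM$ is a natural quasi-isomorphism.

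By Lemma \ref{lem:elementary} we may take $M$ elementary at $(x,y)$. The $E$-coactions on
$M$ and on $C\otimes A\otimes M$ then factor through the copy $C\otimes_ke_y\subset E$ of
$C$. This inclusion induces a dg functor $A\to\Omega E$, which makes $\Omega E$ a right
$A$-module, and $Lj$ is the map
\[
1\otimes\iota\otimes1\colon\ \Omega E\otimes_AA(-,x)\otimes_kM\to
\Omega E\otimes_AP(-,x)\otimes_kM.
\]
This is a homotopy equivalence by Lemma \ref{lem:contraction}. For $Lj'$ use
$e_x\otimes_kC\op$ and $\iota'$.
\end{proof}

\subsection{The coHochschild complex}\label{sec:cohh}
The \emph{coHochschild complex} of a bicomodule $M$ is
\[
\coCH(C,M)=(FM)_\natural=\bigoplus_{x,y}M(x,y)\otimes_kA(y,x),
\]
with differential induced by \eqref{eq:twist}. It is the model used in \cite{HR} for the
derived cotensor product of $C$ and $M$ over $C^e$. The complex
$\coCH(C)=\coCH(C,C)=P_\natural$ is mixed. Its operator $B$ vanishes on $c\otimes a$ for
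$c\in\overline C$, and
\[
B(e\otimes\tau c_1\cdots\tau c_p)=\sum_{i=1}^p\pm\,c_i\otimes
\tau c_{i+1}\cdots\tau c_p\,\tau c_1\cdots\tau c_{i-1},
\]
with the Koszul sign of the rotation. In other words, $B(ea)$ is the class of $\delta a$
in $P_\natural$.

\begin{proposition}\label{prop:compare}
Let $(C,D)$ be a Koszul pair. The maps
\begin{equation}\label{eq:zigzag}
\CH(D)\xleftarrow{\ \CH(g)\ }\CH(A)\xrightarrow{\ \pi_\natural\ }\coCH(C)
\end{equation}
are quasi-isomorphisms of mixed complexes. Moreover, there are an equivalence
$\Phi\colon\Dco(C^e)\to\De(D^e)$, an isomorphism $\Phi C\cong D$, and a natural isomorphism
\[
\theta_M\colon\CH(D,\Phi M)\cong\coCH(C,M)
\]
in $\De(k)$ such that $\theta_C$ is given by \eqref{eq:zigzag}.
\end{proposition}
\begin{proof}
First let $g$ be the identity of $A$. Take $\Phi=F$, with the isomorphism
$\epsilon\colon FC\to A$. The map $\pi_\natural$ commutes with $B$, since both composites
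send $a[\,]$ to $\delta a$ and both vanish in positive length.

As $F(C\otimes A\otimes M)=P\otimes_AFM$, the maps $j$ and $\pi$ induce natural maps
\[
\coCH(C,M)\xrightarrow{\ j_*\ }(P\otimes_AFM)_\natural\xleftarrow{\ \pi_*\ }\CH(A,FM).
\]
For $M$ elementary at $(x,y)$ these are the homotopy equivalences
\[
A(y,x)\otimes_kM\xrightarrow{\ \iota\otimes1\ }P(y,x)\otimes_kM
\xleftarrow{\ \pi\otimes1\ }R_A(y,x)\otimes_kM.
\]
By Lemma \ref{lem:elementary} they are quasi-isomorphisms for all $M$. Thus $\coCH(C,-)$
descends to $\Dco(C^e)$, and we set $\theta=j_*^{-1}\pi_*$. For $M=C$ we have a diagram
\[
\begin{tikzcd}
\coCH(C)\arrow[r,"j_*"]\arrow[dr,equal]
&(P\otimes_AP)_\natural\arrow[d,"1\otimes\epsilon"]
&\CH(A,P)\arrow[l,"\pi_*"']\arrow[d,"1\otimes\epsilon"]\\
&P_\natural&\CH(A)\arrow[l,"\pi_\natural"']
\end{tikzcd}
\]
which commutes strictly, the triangle by the counit axiom. The top maps and the right
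vertical map are quasi-isomorphisms. Hence $\pi_\natural$ is one too, and it represents
$\theta_C$.

For a general pair, restriction $g^*\colon\De(D^e)\to\De(A^e)$ is an equivalence and
$g\colon A\to g^*D$ is an isomorphism in $\De(A^e)$. The natural map
$\CH(A,g^*N)\to\CH(D,N)$ is a quasi-isomorphism: filter by length and use that
$\overline A\to\overline D$ is a quasi-isomorphism of $k$-free complexes. For $N=D$ its
composite with $\CH(A)\to\CH(A,g^*D)$ is the map of mixed complexes $\CH(g)$. So we may
take $\Phi=(g^*)^{-1}F$.
\end{proof}

\begin{corollary}\label{cor:universal}
Under \eqref{eq:zigzag}, the universal classes and functionals for $\coCH(C,-)$ at $C$
correspond to those for $\CH(D,-)$ at $D$.
\end{corollary}
\begin{proof}
As $\Phi$ is fully faithful and $\theta$ is natural, they identify the maps
\eqref{eq:universal} for $C$ and $M$ with those for $D$ and $\Phi M$. Every object of
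$\De(D^e)$ is isomorphic to some $\Phi M$.
\end{proof}

\subsection{Proper Calabi-Yau structures on coalgebras}\label{sec:proper}
Following \cite{HR}, the coalgebra $C$ is \emph{proper} if it is compact in $\Dco(C^e)$,
and its dual is then $C^\vee=G\uHom_{A^e}(P,A^e)$.

This dual plays the same role as $D^!$. Indeed, each $C/C^{(p)}$ embeds in a sum of tensor
powers of $C$, so the filtration from Lemma \ref{lem:elementary} has $k$-free subquotients.
Applying $F$ to it shows that $P$ is semi-free, whence $C^\vee=G(A^!)$. If $C$ is proper
then $A\simeq FC$ is compact, and Proposition \ref{prop:compare} shows that
$\Sigma^nC^\vee$ corepresents $H_n\coCH(C,-)$.

\begin{definition}[{\cite[Definition 3.25]{HR}}]
A \emph{weak proper $n$-Calabi-Yau structure} on a proper $C$ is an $n$-cycle of
$\coCH(C)$ for which the corresponding map $\Sigma^nC^\vee\to C$ is invertible in
$\Dco(C^e)$. A \emph{proper $n$-Calabi-Yau structure} is an $n$-cycle of $\coCH(C)[[u]]$
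that lifts a weak one.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(C,D)$ be a Koszul pair, for example $(C,\Omega C)$ or $(\Ba D,D)$. Then $C$ is proper
if and only if $D$ is smooth. In this case \eqref{eq:zigzag} induces a bijection between
homology classes of (weak) proper $n$-Calabi-Yau structures on $C$ and of (weak) smooth
$n$-Calabi-Yau structures on $D$.
\end{theorem}
\begin{proof}
The equivalence $\Phi$ takes $C$ to $D$, so one is compact exactly when the other is. By
Lemma \ref{lem:yoneda}, the weak structures on either side are the cycles whose classes are
universal. These classes correspond by Corollary \ref{cor:universal}. Finally,
\eqref{eq:zigzag} induces quasi-isomorphisms of negative cyclic complexes that commute
with the maps $Y[[u]]\to Y$, so the lifts correspond as well.
\end{proof}

\subsection{Smooth Calabi-Yau structures on coalgebras}\label{sec:smooth}

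\begin{definition}[{\cite[Definitions 3.28 and 3.33]{HR}}]
The coalgebra $C$ is \emph{weakly smooth} if $\coCH(C,-)\colon\Dco(C^e)\to\De(k)$ has a
right adjoint $V\mapsto C^!\otimes^L_kV$ for some bicomodule $C^!$. A \emph{weak smooth
$n$-Calabi-Yau structure} is then a chain map $\coCH(C)\to\Sigma^{-n}k$ whose adjoint
$C\to\Sigma^{-n}C^!$ is invertible. A \emph{smooth $n$-Calabi-Yau structure} is a chain
map $\coCH(C)[u^{-1}]\to\Sigma^{-n}k$ that extends a weak one.
\end{definition}

\begin{remark}
In \cite{HR} the target of the functional is written $k[n]$ for categories and $k[-n]$ for
coalgebras. We use one convention on both sides; the opposite one replaces $n$ by $-n$. The
proof below shows that $C^!$ can be chosen $k$-free, so it makes no difference whether the
tensor product in the definition is derived.
\end{remark}

\begin{theorem}\label{thm:dual}
Let $(C,D)$ be a Koszul pair, for example $(C,\Omega C)$ or $(\Ba D,D)$. Then $C$ is weakly
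smooth if and only if $D$ is locally proper. In this case \eqref{eq:zigzag} induces a
bijection between homotopy classes of (weak) smooth $n$-Calabi-Yau structures on $C$ and of
(weak) proper $n$-Calabi-Yau structures on $D$.
\end{theorem}
\begin{proof}
The category $D$ is locally proper if and only if $A$ is. By Propositions
\ref{prop:equivalence} and \ref{prop:compare}, the functor $\coCH(C,-)$ always has the
right adjoint $G\uHom_k(A,-)$. If $C$ is weakly smooth, then
$\uHom_k(A,-)\simeq FC^!\otimes_k^L-$ preserves direct sums. So each $A(x,y)$ is compact in
$\De(k)$, that is, perfect. Conversely, let $A$ be locally proper and let $Q\to A^*$ be a
semi-free bimodule resolution. Then $Q$ is $k$-free and $Q\otimes_kV\to\uHom_k(A,V)$ is a
quasi-isomorphism for every $V$. As $G(Q\otimes_kV)=GQ\otimes_kV$, we may take $C^!=GQ$.

By Lemma \ref{lem:yoneda}, the weak structures on either side are the universal
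functionals, and these correspond by Corollary \ref{cor:universal}. The maps
\eqref{eq:zigzag} and the induced maps of cyclic complexes are quasi-isomorphisms of
$k$-free complexes, hence homotopy equivalences. They commute with the maps
$Y\to Y[u^{-1}]$, so the extensions correspond as well.
\end{proof}

\end{document}
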